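\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\NN}{{\sf N}}
\newcommand{\EE}{{\sf E}}
\renewcommand{\SS}{{\sf S}}
\newcommand{\WW}{{\sf W}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Prob}{\mathbb P}

\begin{document}
\title{Separable self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enumeration -- Self-avoiding walks}

\begin{abstract}
We call a walk on the square lattice \emph{separable} if each of its nonempty subwalks crosses some horizontal or vertical line exactly once. Separable walks are self-avoiding, and include weakly directed walks, prudent walks and weakly prudent bridges. We obtain the generating functions of two subclasses, whose growth constants exceed $2.59$ and $2.6$. The previous record for a natural solved class was about $2.578$. The whole class can be counted in polynomial time, and its end-to-end distance is sublinear. Relaxing the definition keeps these two properties and brings the growth constant arbitrarily close to that of general self-avoiding walks.
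\end{abstract}
\maketitle

\section{Introduction}

A walk on the square lattice is \emph{self-avoiding} (a SAW) if its vertices are distinct. The number of $n$-step SAW grows like $\mu^{n+o(n)}$, with $\mu$ close to $2.638$, and their mean end-to-end distance is expected to be of order $n^{3/4}$; see~\cite{MS}. No efficient way of counting them is known. This has motivated a long search for subclasses that are simple to describe and structured enough to be counted.

Bacher and Bousquet-M\'elou~\cite{BBM} propose two tests for such a class: its growth constant should be large, and its end-to-end distance should be sublinear. On the first test, partially directed walks reach $1+\sqrt2$, and the solved families of prudent walks about $2.48$~\cite{prudent}. The main result of~\cite{BBM} is the enumeration of \emph{weakly directed} walks, with growth constant about $2.5447$. Bacher and Beaton~\cite{BB} then reached about $2.578$ with \emph{weakly prudent} bridges, and to our knowledge this is still the record. As in those papers, we set aside the classes with a rational series that are obtained by bounding the size of irreducible bridges. Large computations on these give $\mu>2.625622$~\cite{Jensen}.

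The second test has been harder to pass. Weakly directed walks have a linear end-to-end distance. Spiral walks do not, but their growth constant is $1$~\cite{spiral}. For general SAW, sublinearity is a theorem of Duminil-Copin and Hammond~\cite{DCH}, recently made quantitative in~\cite{APPP}. It does not carry over to an exponentially small subclass.

In this paper we describe a class that passes both tests. A weakly directed walk is split by horizontal lines into partially directed pieces, which vertical lines split into segments. We allow this alternation to go on for any number of rounds, and call the resulting walks \emph{separable}. Weakly directed walks are those of \emph{depth} at most two. If the pieces of length at most $m$ are left unconstrained, we obtain \emph{$m$-separable} walks.

\begin{Theorem}\label{thm:main}
\begin{enumerate}
\item Separable bridges of depth at most three have the generating function given in Proposition~{\rm\ref{prop:gf}}, and their growth constant exceeds $2.59$. The larger class of separable bridges counted in Proposition~{\rm\ref{prop:hook}} has a growth constant exceeding $2.6$.
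\item For each $m\ge0$, the number of $m$-separable walks of length $n$ can be computed in time polynomial in $n$. For every $v>0$, the proportion of them with diameter at least $vn$ is exponentially small in $n$. In particular, their mean end-to-end distance is $o(n)$.
\item Their growth constant $\sigma_m$ satisfies $2.6<\sigma_m<\mu$, and $\mu-\sigma_m=O(m^{-1/2})$ as $m\to\infty$.
\end{enumerate}
\end{Theorem}

Separable walks are the case $m=0$. We know of no earlier class that can be counted in polynomial time, is closed under taking subwalks, grows exponentially and has a provably sublinear end-to-end distance. Part (3) cannot be pushed to $\mu$ itself: a class closed under taking subwalks has a growth constant smaller than $\mu$ as soon as it omits one bridge.

The walks are defined in Section~\ref{sec:def}. Section~\ref{sec:rising} counts some partially directed building blocks, which are assembled in Section~\ref{sec:three} to prove part (1). Part (2) is proved in Section~\ref{sec:general}. Section~\ref{sec:final} proves part (3) and lists what remains open.

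\section{Separable walks: definition}\label{sec:def}

We write walks as words on the steps $\NN,\EE,\SS,\WW$. A \emph{factor} of a walk is a subwalk made of consecutive steps. A \emph{line} is always a horizontal or vertical line with a half-integer coordinate. A \emph{cut} of a walk is a line that it crosses exactly once. A cut separates the endpoints of the walk, so parallel cuts are all crossed in the same direction.

\begin{Definition}
A self-avoiding walk is \emph{$m$-separable} if each of its factors with more than $m$ steps has a cut. It is \emph{separable} if it is $0$-separable.
\end{Definition}

The name is borrowed from separable permutations~\cite{BBL}, which split recursively in a similar way. If $w=usv$, where the step $s$ crosses a cut of $w$, we say that $w$ is obtained by \emph{gluing} $u$ and $v$. A nonempty class of SAW is \emph{stable} if it is closed under taking factors, under the symmetries of the lattice, and under gluing. A factor of $usv$ either contains $s$, and then has a cut, or is a factor of $u$ or of $v$. Hence $m$-separable walks form a stable class. By induction on the length, every stable class contains all separable walks.

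As in~\cite{BBM}, a \emph{bridge} is a SAW $v_0\cdots v_n$ whose ordinates satisfy $y(v_0)\le y(v_i)<y(v_n)$ for $i<n$. Every bridge is in a unique way a concatenation of \emph{irreducible} bridges, that is, of nonempty bridges in which only the last step crosses a horizontal cut~\cite{Kesten}. A bridge belongs to a given stable class if and only if its irreducible factors do.

Deleting from a walk all the steps that cross horizontal cuts leaves a sequence of walks, possibly empty, which we call its \emph{horizontal slices}. \emph{Vertical slices} are defined likewise. Let us say that vertical segments have depth $0$, and that a walk has \emph{depth at most $d+1$} if each of its horizontal slices, once reflected in the diagonal, has depth at most $d$. By induction, the walks of finite depth are exactly the separable walks. The first three levels are as follows.
\begin{itemize}
\item Depth at most $1$ means that the walk avoids $\SS$ or avoids $\NN$. We call such a walk \emph{monotone}, and \emph{rising} if it avoids $\SS$.
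\item Depth at most $2$ means that each horizontal slice avoids $\WW$ or avoids $\EE$. These are the weakly directed walks~\cite[Section~5.1]{BBM}.
\item Depth at most $3$ means that all vertical slices of all horizontal slices are monotone.
\end{itemize}

Recall that a walk is \emph{prudent} if it never takes a step pointing towards a vertex that it has already visited.

\begin{Proposition}
Weakly directed walks, prudent walks and weakly prudent bridges are separable.
\end{Proposition}
\begin{proof}
Weakly directed walks have finite depth. Factors of prudent walks are prudent, so it suffices to find a cut in a nonempty prudent walk. Consider the last step that enlarges its bounding rectangle, say a step $\NN$. Every column of the rectangle then contains a visited vertex below the top row. The walk cannot leave this row any more, and the step crosses a cut. Finally, the irreducible factors of a weakly prudent bridge are prudent walks or reversed prudent walks~\cite{BB}, and reversal preserves separability.
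\end{proof}

\section{Rising walks without vertical cuts}\label{sec:rising}

In this section all walks are rising. The variable $t$ marks all steps, and $z$ marks the steps $\NN$. A walk is \emph{left-anchored} if it starts on the left side of its bounding rectangle, and \emph{right-anchored} if it ends on the right side. We need three families:
\begin{itemize}
\item \emph{excursions} are left-anchored and end at their initial abscissa; their series is $e=\sum_d e_dz^d$;
\item \emph{inner slices} are left- and right-anchored and have no vertical cut; their series is $A=\sum_d a_dz^d$;
\item \emph{end slices} are left-anchored and have no vertical cut; their series is $B=\sum_d b_dz^d$.
\end{itemize}
Note that $a_0=b_0=e_0=1$. Reading words backwards shows that $B$ also counts right-anchored walks with no vertical cut. The next lemma refines the enumeration of partially directed walks in~\cite{BBM}, and uses the decompositions of Section~7.1 of that paper.

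\begin{Lemma}\label{lem:rising}
Let $\gamma=t^2/(1-t^2)$ and $f=1+tze$. Then
\[
e=1+tze+\gamma tze^2,\qquad A=\frac{P}{1+tP},\qquad B=\frac{e}{(1-tf)(1+tP)},
\]
where
\begin{equation}\label{eq:P}
P=\frac{(1-t^2f^2)\,e^2}{(1-t^2)f}\sum_{j\ge0}\frac{(\gamma tze^2)^{2j}}{1-(tf)^{2j+1}}.
\end{equation}
In particular $a_d$, $b_d$ and $e_d$ are rational functions of $t$, and only the terms $j\le d/2$ are needed to compute them.
\end{Lemma}
\begin{proof}
The series $f$ counts excursions that do not begin with $\EE$, and also those that do not end with $\WW$. Splitting an excursion that begins with $\EE$ at its first return to abscissa $0$ gives $e=f+t^2(e-1)f$. This is the announced equation, and it can also be written
\begin{equation}\label{eq:ef}
\frac{t^2f}{1-t^2f}=\gamma e.
\end{equation}
Let $Q$ count left-anchored walks, and let $P$ count walks anchored on both sides. Splitting at the last visit to abscissa $0$ gives $Q=e+tfQ$. Splitting at the vertical cuts gives $P=A/(1-tA)$ and $Q=(1+tP)B$.

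It remains to prove~\eqref{eq:P}. Let $f_k$ be the analogue of $f$ for excursions of width at most $k$. The first-return decomposition gives
\[
1/f_0=1-tz,\qquad 1/f_{k+1}=1+t^2-tz(1-t^2)-t^2f_k,
\]
and $f$ is a fixed point of this recurrence. By the last-visit decomposition, the walks of width $k$ anchored on both sides are counted by $1/g_k:=t^kf_0\cdots f_k$. With $U=tf$, we thus have $g_{k+1}=(U+1/U)g_k-g_{k-1}$, with $g_{-1}=t$ and $g_0=1-tz$. Hence
\[
(1-U^2)g_k=(g_0-tU)\,U^{-k}-(g_0-t/U)\,U^{k+2}.
\]
The equation for $e$ yields $g_0-tU=(1-t^2)f/e^2$ and $g_0-t/U=\gamma(f-1)^2/f$. Therefore
\[
\frac1{g_k}=\frac{(1-U^2)e^2}{(1-t^2)f}\cdot\frac{U^k}{1-(\gamma tze^2)^2U^{2k}}.
\]
Expanding the last fraction and summing over $k\ge0$ gives~\eqref{eq:P}.
\end{proof}

\section{Bridges of depth three, and beyond}\label{sec:three}

\subsection{Generating functions}

In~\cite{BBM}, irreducible bridges are extracted from a family of bridges that is closed under concatenation. This is no longer possible at depth three, because end slices overhang. We encode a bridge instead by a path on a segment, and remove the reducible ones according to their lowest cut.

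A \emph{path} is a sequence of integers $(h_1,\dots,h_r)$ with $r\ge1$. Its \emph{weight} is $t^r\prod_{i<r}a_{|h_{i+1}-h_i|}$. Let $K_m$ be the Toeplitz matrix with entries $\mathbf 1_{h=h'}/t-a_{|h-h'|}$, for $0\le h,h'\le m$. The paths from $h$ to $h'$ with values in $[0,m]$ have total weight $K_m^{-1}(h,h')$. Define a vector $\varphi_m$ and a scalar $\lambda_m$ by
\[
\varphi_m(0)=1,\qquad K_m\varphi_m=(\lambda_m,0,\dots,0)^T,
\]
and set $\varphi_m(i)=0$ for $i>m$. They are given by Levinson's classical recurrence~\cite{Levinson}: $\lambda_0=1/t-1$, and for $m\ge1$ and $0\le i\le m$,
\begin{equation}\label{eq:lev}
\kappa_m=\frac1{\lambda_{m-1}}\sum_{l<m}\varphi_{m-1}(l)\,a_{m-l},\qquad
\varphi_m(i)=\varphi_{m-1}(i)+\kappa_m\varphi_{m-1}(m-i),\qquad
\lambda_m=(1-\kappa_m^2)\lambda_{m-1}.
\end{equation}
By symmetry $K_m^{-1}(h,m)=\varphi_m(m-h)/\lambda_m$. Splitting at the first and last visits to $m$, we find that the paths from $h$ to $h'$ in $[0,m]$ \emph{with maximum $m$} have total weight
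\begin{equation}\label{eq:max}
\varphi_m(m-h)\,\varphi_m(m-h')/\lambda_m .
\end{equation}

\begin{Proposition}\label{prop:gf}
Define series $q_j(h)$, $c_{j,m}$ and $p_k(i)$ recursively by $q_0(h)=b_h$ and
\begin{align}
c_{j,m}&=\frac1{\lambda_m}\sum_{h=0}^m q_j(h)\,\varphi_m(m-h),\label{eq:c}\\
p_k(i)&=c_{0,k}\,\varphi_k(i)-\sum_{j=1}^kc_{j,k-j}\,\varphi_{k-j}(i),\label{eq:p}\\
q_{k+1}(h)&=\mathbf 1_{k=0}\,b_{h+1}+\sum_{i=0}^kp_k(i)\,a_{h+i+1}.\label{eq:q}
\end{align}
The generating function of bridges of depth at most three is $1/(1-I_3)$, where
\[
I_3=\frac{t(1+t)}{1-t}+2t\sum_{k\ge1}F_k,\qquad F_k=\sum_{i=0}^kp_k(i)\,b_i.
\]
\end{Proposition}
\begin{proof}
We must show that $I_3$ counts irreducible bridges of depth at most three. Such a bridge reads $w\NN$, where $w$ goes from height $0$ to some height $k$, stays between these heights, has no horizontal cut, and has monotone vertical slices. If $k=0$, then $w$ is a horizontal segment, and we get the first term of $I_3$.

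If $k\ge1$, then $w$ is not monotone, so it has vertical cuts. At the price of a factor $2$, we may assume that they are crossed eastwards. Then
\begin{equation}\label{eq:dec}
w=u_0\,\EE\,u_1\,\EE\cdots\EE\,u_r,\qquad r\ge1,
\end{equation}
where $u_0$ is an end slice read backwards, $u_r$ is an end slice, and each other $u_i$ is an inner slice or the mirror image of one in a horizontal axis. Conversely, any such product is self-avoiding and has the $u_i$ as its vertical slices.

Let $(h_1,\dots,h_r)$ be the path formed by the heights of the steps $\EE$ displayed in~\eqref{eq:dec}. The walks with a given path are counted by its weight multiplied by $b_{h_1}b_{k-h_r}$. Since the $u_i$ are monotone, $w$ stays between heights $0$ and $k$ if and only if the path does. Say that the path \emph{covers} a horizontal line if $h_i$ is above it and $h_{i+1}$ is below it, for some $i$. Then $w$ has no horizontal cut if and only if the path covers the $k$ lines between $0$ and $k$. In that case its maximum is $k$.

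From now on, include the factor $b_{h_1}$ in the weight of a path. It suffices to prove that $p_k(i)$ is the weight of the paths in $[0,k]$ that have maximum $k$, end at $k-i$, and cover all $k$ lines. We argue by induction on $k$. Without the covering condition, the weight is $c_{0,k}\varphi_k(i)$, by~\eqref{eq:max}.

Now suppose that the lowest uncovered line is at height $j-1/2$, with $1\le j\le k$. The path then consists of a first part with values in $[0,j-1]$ and a second part with values in $[j,k]$. The first part is either empty, which forces $j=1$, or has maximum $j-1$ and covers the $j-1$ lines below its maximum. By induction, $q_j(h)$ is the total weight of the first parts together with the jump to height $j+h$. The second part is an arbitrary path in $[j,k]$ with maximum $k$ that ends at $k-i$. By~\eqref{eq:max} again,
\begin{equation}\label{eq:lowest}
\text{the paths with lowest uncovered line at height $j-1/2$ have weight }c_{j,k-j}\,\varphi_{k-j}(i).
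\end{equation}
Subtracting these contributions gives~\eqref{eq:p}.
\end{proof}

For instance, with $\rho=t/(1-t)$, one finds $F_1=a_1\rho^2(b_1+\rho a_1)^2/(1-\rho^2a_1^2)$.

The same series allow us to count bridges in which one end slice is not monotone. A \emph{hook} is a walk of the form
\[
\EE^{\,n}\,\SS^{\,j}\,\EE\,u\,\WW\,v_1\,\WW\,v_2\cdots\WW\,v_{n+1},\qquad n\ge0,\ j\ge1,
\]
where $u$ is an excursion with more than $j$ steps $\NN$, and the $v_l$ are excursions that do not begin with $\EE$. This factorization is unique. The line $y=1/2$ is a cut of the hook, and the part above it is rising. The part below it has the cut $x=n+1/2$, with a monotone walk on each side. Hence hooks are separable. A hook is left-anchored and ends at abscissa $0$, so it has no vertical cut.

Suppose that a hook ends $i$ units above its starting point, and let $h=i+j$ be its vertical extent, so that $1\le i<h$. Summing over $n$ with the help of~\eqref{eq:ef}, we see that such hooks are counted by
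\begin{equation}\label{eq:eta}
\eta(i,h)=\gamma\,t^{h-i}\sum_{l=0}^{i-1}e_l\,e_{h-l}.
\end{equation}
Call an irreducible bridge $w\NN$ \emph{hooked} if $w$ has the form~\eqref{eq:dec}, except that $u_r$ is a hook. We also call it hooked if $w$ takes this form after being read backwards, reflected in a vertical axis, or both. These four families are disjoint. Their elements are separable, and have depth greater than three.

\begin{Proposition}\label{prop:hook}
The bridges whose irreducible factors are hooked or have depth at most three are counted by $1/(1-I^*)$, where $I^*=I_3+4t\sum_{k\ge2}H_k$ and
\[
H_k=c_{0,k}X_k-\sum_{j=1}^kc_{j,k-j}X_{k-j},\qquad X_m=\sum_{1\le i<h\le m}\eta(i,h)\,\varphi_m(i).
\]
\end{Proposition}
\begin{proof}
Let $w$ have height $k$ and end with a hook of parameters $i<h\le k$. Its path ends at $k-i$, and the hook descends from $k-i$ to $k-h$. The line at height $k-1/2$ must be covered by the path, which therefore has maximum $k$. The path then covers every line above $k-i$. So $w$ has no horizontal cut if and only if the path has maximum $k$ and covers all lines between $0$ and $k-h$. By~\eqref{eq:lowest}, such paths have weight
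\[
c_{0,k}\varphi_k(i)-\sum_{j=1}^{k-h}c_{j,k-j}\varphi_{k-j}(i).
\]
Multiplying by $\eta(i,h)$ and summing over $i$ and $h$ gives $H_k$.
\end{proof}

\subsection{Asymptotic results}

\begin{Proposition}\label{prop:num}
The number of $n$-step bridges of depth at most three is equivalent to $\kappa\mu_3^n$, for some $\kappa>0$ and $\mu_3>2.59$. The bridges of Proposition~{\rm\ref{prop:hook}} have a growth constant larger than $2.6$.
\end{Proposition}
\begin{proof}
Let $t=5/13=1/2.6$, so that $\lambda_0=8/5$ and $\gamma=25/144$. Expanding the series of Lemma~\ref{lem:rising} to order $z^{10}$ and rounding down gives the lower bounds of Table~\ref{tab:abe}.

\begin{table}[ht]\small
\begin{tabular}{c|rrrrrrrrrr}
$d$&1&2&3&4&5&6&7&8&9&10\\\hline
$10^4a_d$&3846&1568&712&368&214&136&92&65&47&35\\
$10^4b_d$&4513&2443&1537&1067&785&597&465&368&294&237\\
$10^4e_d$&4513&2338&1347&839&552&379&268&194&143&107
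\end{tabular}
\medskip
\caption{Lower bounds at $t=5/13$.}\label{tab:abe}
\end{table}

The two preceding proofs express $F_k$ and $H_k$ as sums over paths, with nonnegative terms, and they are valid for arbitrary weights $a_d$, $b_d$, $e_d$. Hence we obtain lower bounds on $F_k$ and $H_k$, for $k\le10$, by running~\eqref{eq:lev}, \eqref{eq:c}--\eqref{eq:q} and~\eqref{eq:eta} on the values of Table~\ref{tab:abe}. The sums over paths converge for these values, since $2(a_1+\dots+a_{10})<\lambda_0$.

This is a finite computation with rational numbers. Its results are displayed in Tables~\ref{tab:phi}--\ref{tab:p}, to within one unit of the last digit, so that each entry can be checked from earlier ones. We have set $C_m=c_{0,m}-\sum_{j=1}^{10-m}c_{j,m}$.

\begin{table}[ht]\footnotesize
\begin{tabular}{r|c|rrrrrrrrrr}
$m$&$\lambda_m$&$i=1$&2&3&4&5&6&7&8&9&10\\\hline
1&1.50755&24038\\
2&1.46634&28012&16533\\
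3&1.44456&30027&19947&12187\\
4&1.43170&31177&21830&15021&9437\\
5&1.42351&31891&22966&16672&11795&7562\\
6&1.41803&32360&23697&17706&13220&9541&6205\\
7&1.41423&32681&24191&18391&14137&10768&7880&5178\\
8&1.41152&32908&24536&18862&14755&11572&8939&6608&4375\\
9&1.40956&33071&24783&19195&15187&12123&9642&7522&5602&3729\\
10&1.40811&33190&24962&19436&15495&12511&10128&8137&6395&4787&3201
\end{tabular}
\medskip
\caption{The numbers $\lambda_m$ and $10^5\varphi_m(i)$.}\label{tab:phi}
\end{table}

\begin{table}[ht]\scriptsize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|rrrrrrrrrrr}
$j$&$m=0$&1&2&3&4&5&6&7&8&9&10\\\hline
0&625000&458807&365569&303865&258514&222974&193933&169704&149126&131370&115973\\
1&432297&337343&278544&236604&204143&177736&155732&137035&120883&106851\\
2&17180&12349&9449&7523&6149&5119&4319&3676&3154\\
3&7434&5527&4340&3521&2918&2454&2085&1786\\
4&3835&2920&2333&1917&1605&1359&1162\\
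5&2189&1693&1370&1137&958&816\\
6&1332&1042&851&710&602\\
7&846&667&548&460\\
8&553&439&363\\
9&370&295\\
10&251\\\hline
$10^6C_m$&158713&96532&67773&51993&42140&35490&30636&27206&25089&24519&115973\\
$10^5X_m$&0&0&437&893&1252&1514&1703&1840&1939&2012&2067
\end{tabular}
\medskip
\caption{The numbers $10^6c_{j,m}$, followed by $C_m$ and $X_m$.}\label{tab:c}
\end{table}

\begin{table}[ht]\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|r|rrrrrrrrrrr}
$k$&$10^6F_k$&$i=0$&1&2&3&4&5&6&7&8&9&10\\\hline
1&76282&26510&110286\\
2&35431&11046&21314&60441\\
3&19412&5538&10247&14560&37033\\
4&11630&3099&5577&7675&9996&24397\\
5&7358&1860&3286&4426&5593&7034&16861\\
6&4820&1169&2041&2709&3354&4094&5062&12033\\
7&3237&760&1314&1728&2110&2524&3028&3710&8787\\
8&2211&505&869&1134&1373&1620&1904&2263&2758&6524\\
9&1529&342&585&760&914&1068&1239&1442&1705&2071&4898\\
10&1067&234&400&517&619&719&826&949&1098&1293&1568&3712
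\end{tabular}
\medskip
\caption{The numbers $F_k$ and $10^6p_k(i)$. Moreover $p_0(0)=5/8$.}\label{tab:p}
\end{table}

The tables give
\[
\sum_{k=1}^{10}F_k>0.1629\qquad\text{and}\qquad\sum_{k=2}^{10}H_k=\sum_{m=0}^{10}C_mX_m>0.0062 .
\]
Since $t(1+t)/(1-t)=45/52$, it follows that
\[
I^*(5/13)>\frac{45}{52}+\frac{10}{13}\,(0.1629+2\times0.0062)>\frac{45}{52}+\frac{10}{13}\times0.175=1 .
\]
Hence $1/(1-I^*)$ has radius of convergence smaller than $5/13$. Its coefficients are supermultiplicative, so the second statement follows.

For the first statement, observe that a walk counted by $F_k$ has at least $3k$ vertical steps and two horizontal steps. Passing from $t=1/2.6$ to $t=1/2.59$ thus multiplies $F_k$ by at least $(260/259)^{3k+2}$. Using Table~\ref{tab:p}, we get at $t=1/2.59$
\[
\sum_{k\ge1}F_k>0.0762\Bigl(1+\frac5{259}\Bigr)+0.0866\Bigl(1+\frac8{259}\Bigr)>0.1669>\frac{1-t}{2t}-\frac t{1-t}=0.16606\ldots
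\]
This means that $I_3(1/2.59)>1$. On the other hand, the horizontal slices of a walk of depth at most three are reflected weakly directed walks. By~\cite[Section~5.2]{BBM}, the series $I_3$ therefore converges for $|t|<0.392$, a disk which contains $1/2.59$. It has nonnegative coefficients and is aperiodic. So $1/(1-I_3)$ has a unique dominant singularity, which is a simple pole smaller than $1/2.59$.
\end{proof}

\section{General separable walks}\label{sec:general}

\subsection{Enumeration}

\begin{Proposition}\label{prop:poly}
For fixed $m$, the number of $m$-separable walks of length $n$ can be computed in time polynomial in $n$.
\end{Proposition}
\begin{proof}
Define the \emph{type} of a walk starting at the origin to consist of its length, its bounding rectangle, its endpoint, the first cut that it crosses, the last horizontal cut, and the last vertical cut. The three cuts may be undefined. There are $O(n^{10})$ types of length at most $n$.

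An $m$-separable walk without a cut has length at most $m$, and these walks can be listed. Any other one is uniquely written $w=usv$, where $s$ is the first step that crosses a cut, and $u$ and $v$ are $m$-separable. Conversely, let $u$ and $v$ be $m$-separable and let $s$ be a step, say $s=\NN$. We claim that the types of $u$ and $v$ decide whether $s$ is the first step of $w=usv$ that crosses a cut, and that they then determine the type of $w$.

The step $s$ crosses a cut if and only if $u$ ends on the top side of its rectangle and $v$ starts on the bottom side of its own. Assume this. The horizontal cuts of $w$ are those of $u$, that of $s$, and those of $v$. The vertical cuts of $w$ are those of $u$ that $v$ does not cross, and those of $v$ that $u$ does not cross. The vertical cuts of $u$ all lie on one side of $s$, and the first one is the farthest from $s$. So $v$ crosses all of them if and only if it crosses the first one. Likewise, $u$ crosses all vertical cuts of $v$ if and only if it crosses the last one.

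It follows that $s$ is the first step crossing a cut if and only if $u$ has no horizontal cut and its first cut, if any, is crossed by $v$. In this case the last horizontal cut of $w$ is that of $v$ if it exists, and that of $s$ otherwise. The last vertical cut of $w$ is that of $v$ if it exists and is not crossed by $u$, and is undefined otherwise. This proves the claim.

Thus the number $s(\theta)$ of $m$-separable walks of a type $\theta$ having a cut equals $\sum s(\theta')s(\theta'')$, summed over the admissible triples (type $\theta'$, step, type $\theta''$) that produce $\theta$. Evaluating this recurrence takes $O(n^{20})$ operations on integers of $O(n)$ digits.
\end{proof}

\subsection{End-to-end distance}

\begin{Proposition}\label{prop:sub}
Let $\cC$ be a stable class and let $v>0$. There exists $c>0$ such that, for $n$ large, the proportion of $n$-step walks of $\cC$ with diameter at least $vn$ is at most $e^{-cn}$.
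\end{Proposition}

For the class of all SAW, this is the planar case of the theorem of Duminil-Copin and Hammond~\cite{DCH}, and we follow the two stages of their strategy. The first stage rules out a finite mean length for irreducible bridges, by turning part of a bridge through a right angle. Here we must check that the turn can be made inside $\cC$. The second stage shows that fast walks nearly split into many bridges, which is too costly. For this we replace the unfolding of zigzags used in~\cite{DCH,APPP} by a counting argument that only involves factors.

Let $s_n$ be the number of $n$-step walks in $\cC$, and $\beta_n$ the number of bridges among them. The sequence $s_n$ is submultiplicative, so $s_n^{1/n}$ has a limit $1/\tau$, and $s_n\tau^n\ge1$. The sequence $\beta_n$ is supermultiplicative and bounded by $s_n$, so $\beta_n\tau^n\le1$. We call $\sum_w\tau^{|w|}$ the \emph{mass} of a set of walks. Write $W(t)=\sum\beta_nt^n=1/(1-I(t))$, where $I$ counts the irreducible bridges of $\cC$. Then $I(\tau)\le1$.

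\begin{Lemma}\label{lem:mean}
As $y\to1^-$, we have $(1-y)W(\tau y)\to0$.
\end{Lemma}
\begin{proof}
The conclusion holds unless $I(\tau)=1$ and $L:=\tau I'(\tau)<\infty$. Assume that we are in this case. Let $\omega_1,\omega_2,\dots$ be independent irreducible bridges of $\cC$ with law $\Prob(\omega)=\tau^{|\omega|}$. Their mean length is $L$. Denote their mean height by $\nu L$, with $\nu>0$. The horizontal displacement $\xi_i$ of $\omega_i$ has mean $0$ by symmetry.

\smallskip\noindent\emph{Narrow bridges.}
Both $\omega_1\cdots\omega_i$ and $\omega_i\cdots\omega_1$ have width at most
\[
\Delta_i=2\max_{j\le i}\bigl(|\xi_1+\dots+\xi_j|+|\omega_j|\bigr),
\]
and $\Delta_i=o(i)$ almost surely, by the law of large numbers. Fix an integer $K$ such that, with probability at least $1-1/(4L)$, we have $\Delta_i\le i+K$ for all $i$. Call a bridge \emph{narrow} if, for every $i$, its first $i$ irreducible factors form a walk of width at most $i+K$, and so do its last $i$ factors.

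Let $\mathcal R_n$ be the event that $\omega_1\cdots\omega_r$ has length $n$ for some $r$. Each $n$-step bridge of $\cC$ arises in this way with probability $\tau^n$. Since $\NN$ is an irreducible bridge of length $1$, the renewal theorem~\cite[Ch.~XIII]{Feller} gives $\Prob(\mathcal R_n)\to1/L$. Reversing the order of the $r$ factors preserves probabilities. Hence the $n$-step bridges that are not narrow have mass at most $2/(4L)$.

Combining this with the law of large numbers, we find $\varepsilon_n\to0$ and, for $n$ large, a set $\cG_n$ of narrow $n$-step bridges of $\cC$ with mass at least $1/(4L)$, such that each element of $\cG_n$ has
\begin{itemize}
\item at least $n/(2L)$ irreducible factors,
\item width at most $\varepsilon_nn$,
\item height within $\varepsilon_nn$ of $\nu n$.
\end{itemize}

\smallskip\noindent\emph{Turning a corner.}
Let $R=K+1$, and write $\tilde u$ for the reflection of $u$ in the diagonal. We claim that $u\,\NN^R\EE^R\,\tilde u'$ belongs to $\cC$ whenever $u$ and $u'$ are narrow bridges of $\cC$. Place the corner at the origin. Let $w_{i,j}$ consist of the last $i$ factors of $u$, then $\NN^R\EE^R$, then the first $j$ factors of $\tilde u'$. We prove that $w_{i,j}\in\cC$ by induction on $i+j$. This is clear for $w_{0,0}$.

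If $i\ge j$ and $i\ge1$, the last step of the earliest factor crosses a horizontal line of ordinate at most $-R-i+1/2$. The $j$ factors of $\tilde u'$ have ordinates at least $-j-K$, so they stay above this line. The line is thus a cut, and $w_{i,j}$ is obtained by gluing a factor of $u$ and $w_{i-1,j}$.

If $j>i$, the step that precedes the latest factor crosses a vertical line of abscissa at least $R+j-3/2$. The $i$ factors of $u$ have abscissas at most $i+K$, so they stay to its left. Thus $w_{i,j}$ is obtained by gluing a factor of $w_{i,j-1}$ and a factor of $\tilde u'$. This proves the claim. By symmetry, $\tilde u'\,\EE^R\NN^Ru$ belongs to $\cC$ as well.

\smallskip\noindent\emph{Too many bridges.}
Fix an integer $M$, and let $n\to\infty$. For $1\le j\le M$, consider the walks
\[
w=u_1\,\NN^R\EE^R\,\tilde u_2\,\EE^R\NN^R\,u_3,\qquad u_1\in\cG_{Mn},\quad u_2\in\cG_{jn},\quad u_3\in\cG_{(2M-j)n}.
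\]
If $u_2$ has $r$ irreducible factors, consider the vertical line crossed by the last step of the $\lfloor r/2\rfloor$-th factor of $\tilde u_2$. Its distance to both ends of $\tilde u_2$ is of order $n$, while $u_1$ and $u_3$ have width $o(n)$. So it is a cut of $w$. By the claim, the walks on its two sides belong to $\cC$, and hence so does $w$. Moreover $w$ is a bridge, because $\tilde u_2$ has vertical extent $o(n)$, while $u_1$ and $u_3$ have heights of order $n$.

All these bridges have length $3Mn+4R$. For fixed $j$, the walk $w$ determines $u_1,u_2,u_3$. Its final abscissa is $\nu jn+o(n)$, so it determines $j$ too. Therefore
\[
1\ge\beta_{3Mn+4R}\,\tau^{3Mn+4R}\ge M\tau^{4R}(4L)^{-3}
\]
for $n$ large. Since $R$ and $L$ do not depend on $M$, this is false for large $M$.
\end{proof}

Fix $\ell\ge1$, and divide a walk $u$ whose length is a multiple of $\ell$ into consecutive \emph{segments} of $\ell$ steps. A segment is a \emph{joint} of $u$ if some horizontal line separates the endpoints of $u$ and is crossed by no other segment. Let $J(u)$ be the number of joints. If $\ell$ divides $\ell'$ and $\ell'$ divides $|w|$, we divide $w$ into consecutive \emph{blocks} of $\ell'$ steps, and denote by $J_{\ell,\ell'}(w)$ the sum of $J(u)$ over the blocks $u$.

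\begin{Lemma}\label{lem:joints}
Let $\ell\ge1$ and $\delta>0$. There exists $y<1$ such that, for every large enough multiple $\ell'$ of $\ell$ and every multiple $n$ of $\ell'$, the $n$-step walks $w\in\cC$ with $J_{\ell,\ell'}(w)\ge\delta n$ have mass at most $y^n$.
\end{Lemma}
\begin{proof}
Let $Z=\sum_{i<\ell}s_i\tau^i$. For $0<y<1$, set $x=1/(2ZW(\tau y))$, so that $x\le1/2$. By Lemma~\ref{lem:mean}, $x/(1-y)\to\infty$ as $y\to1$. We may thus fix $y$ such that $(1+x)^\delta\ge y^{-3}$. Let $\chi=\sum_is_i(\tau y)^i$, which is finite.

We first show that
\[
\Sigma:=\sum_{u\in\cC,\ \ell\text{ divides }|u|}(\tau y)^{|u|}(1+x)^{J(u)}
\]
is finite. This sum counts walks with a set of marked joints, each mark having weight $x$. Suppose that there are $r\ge1$ marks and, at the price of a factor $2$, that $u$ ends higher than it starts. For each marked joint, take the lowest line that makes it a joint. These lines are distinct, and their order from bottom to top is the order of the joints along $u$. Split $u$ just after the first crossing and just after the last crossing of each of them. This gives
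\[
u=u'\,z_1\,\pi_1\,z_2\cdots\pi_{r-1}\,z_r\,u'',
\]
where each $z_i$ has fewer than $\ell$ steps and each $\pi_i$ is a bridge. All these factors belong to $\cC$, and they determine $u$ and its marks. Hence
\[
\Sigma\le\chi+2\chi^2\sum_{r\ge1}(xZ)^r\,W(\tau y)^{r-1}<\infty .
\]

Now take $\ell'$ so large that $\Sigma\le y^{-\ell'}$. The blocks of a walk of $\cC$ belong to $\cC$, so
\[
\sum_{w\in\cC,\ |w|=n}\tau^n(1+x)^{J_{\ell,\ell'}(w)}\le\bigl(\Sigma\,y^{-\ell'}\bigr)^{n/\ell'}\le y^{-2n}.
\]
The mass to be bounded is thus at most $y^{-2n}(1+x)^{-\delta n}\le y^n$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:sub}}]
Recall that $s_n\tau^n\ge1$. By symmetry, and since $v$ is arbitrary, it suffices to show that the $n$-step walks of $\cC$ that cross at least $vn$ horizontal lines have exponentially small mass.

Let $r=\lceil4/v\rceil$. We choose scales $\ell_0=1,\ell_1,\dots,\ell_r$ successively. Given $\ell_i$, apply Lemma~\ref{lem:joints} with $\ell=\ell_i$ and $\delta=v/(2\ell_i)$. This provides $y_i<1$, and we let $\ell_{i+1}\ge8\ell_i/v$ be a multiple of $\ell_i$ for which the conclusion holds. We first assume that $\ell_r$ divides $n$.

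Let $w$ have length $n$ and cross at least $vn$ horizontal lines. Divide it into pieces of $\ell_i$ steps, and let $D_i$ be the sum, over these pieces, of the number of horizontal lines that the piece crosses. Then
\[
n\ge D_0\ge D_1\ge\dots\ge D_r\ge vn,
\]
so $D_i-D_{i+1}\le vn/4$ for some $i<r$. Take $\ell=\ell_i$ and $\ell'=\ell_{i+1}$. There are $D_{i+1}\ge vn$ pairs formed of a block and a horizontal line that it crosses. We discard two kinds of pairs.
\begin{itemize}
\item The line is crossed by two or more segments of the block. There are at most $D_i-D_{i+1}\le vn/4$ such pairs.
\item The line is crossed by one segment only, but does not separate the endpoints of the block. Then all vertices of the block on one side of the line belong to this segment. So the line is one of the $\ell$ highest or $\ell$ lowest lines crossed by the block. There are at most $2\ell n/\ell'\le vn/4$ such pairs.
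\end{itemize}
Each of the remaining pairs, of which there are at least $vn/2$, exhibits a joint. A joint crosses at most $\ell$ lines, so $J_{\ell,\ell'}(w)\ge vn/(2\ell)$. The mass of the walks $w$ is therefore at most $y_0^n+\dots+y_{r-1}^n$.

For general $n$, use the scales associated with $v/2$ and delete fewer than $\ell_r$ final steps. This changes the mass by a bounded factor.
\end{proof}

Propositions~\ref{prop:poly} and~\ref{prop:sub} prove part (2) of Theorem~\ref{thm:main}.

\section{Final comments}\label{sec:final}

\subsection{How close to $\mu$ can one get?}

We use two classical results. The first is the Hammersley--Welsh bound: there are at least $\mu^me^{-C\sqrt m}$ bridges of length $m$, for some constant $C$~\cite{HW}. The second is Kesten's pattern theorem: if a walk occurs as a factor arbitrarily many times in SAW, then the SAW that avoid it have a growth constant smaller than $\mu$~\cite{Kesten}, \cite[Chapter~7]{MS}. Since bridges can be concatenated, a class closed under taking factors that omits one bridge has a growth constant smaller than $\mu$.

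\begin{Proposition}
For all $m\ge1$, we have $2.6<\sigma_0\le\sigma_m$ and $\mu e^{-C/\sqrt m}\le\sigma_m<\mu$.
\end{Proposition}
\begin{proof}
The bound on $\sigma_0$ follows from Proposition~\ref{prop:num}, and separable walks are $m$-separable. Every concatenation of bridges of length $m$ is $m$-separable, which gives the second lower bound.

For the upper bound, consider the SAW
\[
w_k=\WW^k\,\NN^3\,\EE^{k+1}\,\SS\,\WW\,\SS\,\EE\,\SS,\qquad k\ge1,
\]
which goes from $(0,0)$ to $(1,0)$. The only line that separates its endpoints is crossed three times, so $w_k$ has no cut. It is a factor of $\EE^k\NN\,w_k\,\SS\EE$, whose reflection in the diagonal is a bridge. For $k\ge m$, this bridge is not $m$-separable.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{What remains open}

Our explicit generating functions concern the two subclasses of Section~\ref{sec:three}. For the whole class we only have the recurrence of Proposition~\ref{prop:poly}, whose cost is polynomial but high. We have not determined $\sigma_0$. In particular we do not know whether it exceeds the bound $2.625622$ of~\cite{Jensen}, although $\sigma_m$ does for large $m$. Nor have we decided whether our series are D-finite; the series of weakly directed bridges is not~\cite{BBM}.

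Finally, Proposition~\ref{prop:sub} gives no rate. One would like to bound the end-to-end distance of separable walks by $n^{1-\varepsilon}$, and we have not been able to do so. For general SAW on the square lattice, the best bound known to us is $n/\exp(c\log^*n)$~\cite{APPP}.

\end{document}
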